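\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\op{\operatorname}
\def\P{\mathbf{P}}
\def\HH{\mathbf{H}}
\def\A{\mathscr{A}}
\def\B{\mathscr{B}}
\def\E{\mathscr{E}}
\def\F{\mathscr{F}}
\def\G{\mathscr{G}}
\def\K{\mathscr{K}}
\def\L{\mathscr{L}}
\def\O{\mathscr{O}}
\def\V{\mathscr{V}}
\def\W{\mathscr{W}}
\def\X{\mathscr{X}}
\def\Y{\mathscr{Y}}
\def\a{\underline{a}}
\def\b{\underline{b}}
\def\Ex{\mathfrak{E}}
\def\Hom{\op{Hom}}
\def\End{\op{End}}
\def\Ext{\op{Ext}}
\def\Aut{\op{Aut}}
\def\coker{\op{coker}}
\def\rank{\op{rank}}
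\def\tr{\op{tr}}
\def\Img{\op{Im}}
\def\Ker{\op{Ker}}
\def\Cok{\op{Cok}}

\begin{document}

\title[Hilbert functions of semistable bundles]{Hilbert functions and Betti numbers of semistable bundles on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Hilbert functions of semistable bundles of all ranks on $\P^2$ whose slope is at most its associated exceptional slope. Every bundle or its dual satisfies this condition. The answer is an explicit system of linear inequalities governed by exceptional bundles. For all slopes and all $n\ge 2$, we show that the Betti numbers of semistable bundles on $\P^n$ with vanishing lower cohomologies are cut out, up to an explicit multiple, by inequalities coming from homogeneous bundles. For fixed slope and bounded regularity they form a finitely generated semigroup.
\end{abstract}

\maketitle

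\section*{Introduction}

Let $n\ge 2$, and let $\E$ be a rank $r$ bundle on $\P^n$ with
\begin{equation}
H^i(\E(t))=0\quad\text{for all } t\in\mathbb{Z} \text{ and } 1\le i\le n-2. \tag{$\dagger$}\label{Coh}
\end{equation}
On $\P^2$ this condition is empty. The minimal free resolution of $\E$ has the form
\[
0\to\bigoplus_{j=1}^{l}\O(-a_j)\to\bigoplus_{i=1}^{l+r}\O(-b_i)\to\E\to 0 .
\]
Zhang \cite{Zhang} determined which Betti numbers $(\a,\b)$ and which Hilbert functions $H(t)=h^0(\E(t))$ occur. He asked for a criterion of semistability in terms of the Betti numbers, and showed that for $r>n$ semistable and unstable bundles can share them. What remains is to decide which of these invariants belong to \emph{some} semistable bundle, or equivalently when the general bundle with these invariants is semistable. Semistability always refers to the slope $\mu=c_1/r$.

\bigskip

We prove two theorems on this problem.

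\bigskip

Section \ref{Plane} concerns the plane. By Dr\'ezet and Le Potier, every rational number $\mu$ lies in a unique interval $(\alpha-x_\alpha,\alpha+x_\alpha)$ centered at the slope $\alpha$ of an exceptional bundle. We call $\mu$ a \emph{left slope} if $\mu\le\alpha$. At least one of $\mu$ and $-\mu$ is a left slope. Theorem \ref{Main} classifies the Hilbert functions of semistable bundles of left slope, in every rank and every regularity. If $0\le\mu<1$ and $B_t$ is the second difference of $H$, then the conditions are $H(-1)=0$, the inequalities
\[
B_0+\dots+B_{s-1}\le(\mu+s)B_s\qquad (s\ge 1),
\]
and finitely many inequalities in $H(0),H(1),H(2)$ attached to exceptional bundles. The proof restricts to a smooth cubic. On an elliptic curve, we show that a general matrix with unstable cokernel must split as a direct sum.

Section \ref{Cone} treats all slopes on all $\P^n$, and allows $\a$ and $\b$ to share entries. Theorem \ref{Homogeneous} shows that a multiple of $(\a,\b)$ belongs to a semistable bundle iff $(\a,\b)$ satisfies certain inequalities defined by homogeneous bundles. In that case every multiple beyond an explicit bound works. It follows that the semistable Betti numbers of fixed slope and bounded regularity form a finitely generated semigroup.

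The second theorem is less explicit than the first. We do not list the relevant homogeneous bundles for the remaining slopes on $\P^2$ or for $n\ge3$, and we remove the multiple only in some cases (Proposition \ref{ThreeDegrees}). Example \ref{Right} shows that the other slopes do require further inequalities.

\bigskip

We recall what was known. Dr\'ezet and Le Potier \cite{DLP} classified the Hilbert polynomials of semistable sheaves on $\P^2$, and Theorem \ref{Main} is a counterpart of their theorem for Hilbert functions. Bohnhorst and Spindler \cite{BS} settled the problem for $r=n$; see also \cite{DiM}. In higher rank, much of the work concerns matrices whose entries have a single degree. Brambilla \cite{Brambilla} described the decomposition of the general cokernel. Huizenga \cite{Huizenga} found the slopes of semistable Steiner bundles by restricting to rational curves, and Coskun, Huizenga and Smith \cite{CHS} proved stability of general kernel bundles in a range. Resolutions of general stable sheaves on $\P^2$ are studied in \cite{CHW,LLR}. The Brill--Noether theory of \cite{GLL,CHR} studies the possible values of a single $H(t)$. For left slopes, Theorem \ref{Main} says which values can be prescribed for all $t$ at once.

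Several of our tools come from elsewhere. Exceptional bundles were restricted to anticanonical curves in \cite{KO}. The Serre duality computation in Proposition \ref{Split} is of the kind that underlies the Poisson structures in \cite{Polishchuk}. Section \ref{Cone} adapts to sheaves the theory of noncommutative rank \cite{FR,IQS,DM}, which Fei \cite{Fei} developed in a related form for general presentations. Symmetry is combined with large multiples in a similar way in \cite{CHS}. The finite generation statement is an analogue of Erman's theorem \cite{Erman} on Betti diagrams of modules.

\section{Hilbert functions on the plane}\label{Plane}

The ground field $k$ is algebraically closed of characteristic zero. We put $R=k[x_0,\dots,x_n]$ and $H^0_*(\F)=\bigoplus_t H^0(\F(t))$. For a sequence $\a$ we write $L(\a)=\bigoplus R(-a_j)$ and $\L(\a)=\bigoplus\O(-a_j)$. A map $\L(\a)\to\L(\b)$ is \emph{minimal} if its matrix has no nonzero constant entry.

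We use the following result of Zhang \cite[Theorems 1.3 and 1.10]{Zhang}. Ascending sequences $(\a,\b)$ with $r>0$ are the Betti numbers of a bundle satisfying (\ref{Coh}) iff $\a$ is empty or
\begin{equation}
r\ge n\quad\text{and}\quad a_j>b_{j+n}\ \text{ for all } j. \tag{A}\label{Adm}
\end{equation}
In that case the cokernel of a general minimal map is such a bundle. Moreover, every Hilbert function of such a bundle is attained by Betti numbers with no common entries.

For a rational number $\mu$, which is fixed in each statement, we set
\[
\theta(\F):=\mu\cdot\rank\F-c_1(\F).
\]
This function is additive, and $\theta(\O(-t))=\mu+t$.

For the rest of this section $n=2$. A \emph{table} is a finitely supported function $\delta:\mathbb{Z}\to\mathbb{Q}$, written $\sum\delta(t)[t]$. Its class in $K(\P^2)_{\mathbb{Q}}$ is $\sum\delta(t)[\O(-t)]$. The table of a bundle with Hilbert function $H$ is
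\[
\partial^3H=\sum_i[b_i]-\sum_j[a_j],\qquad\text{where } \partial H(t)=H(t)-H(t-1).
\]
We identify $K(\P^2)_{\mathbb{Q}}$ with the space of tables supported in $\{0,1,2\}$. For such a table $v$ we have $\chi(\O,v)=v(0)$ and $\chi(\O(1),v)=v(2)$.

\subsection{Exceptional bundles}

This subsection states the classification, after recalling the facts that enter it.

\bigskip

Put $P(x)=(x+1)(x+2)/2$. For classes of nonzero rank, with discriminants $\Delta=\mu^2/2-\op{ch}_2/r$, the Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(u,v)=r(u)\,r(v)\,\big(P(\mu(v)-\mu(u))-\Delta(u)-\Delta(v)\big).
\end{equation}
A bundle is \emph{exceptional} if it is simple and has no higher self-extensions. Let $\Ex$ be the set of slopes of exceptional bundles. The following facts are proved in \cite{DLP,Drezet}; see \cite[Section 2]{CHW} for a summary.

\begin{enumerate}
\item[(F1)] For $\beta\in\Ex$ there is a unique exceptional bundle $\E_\beta$ of slope $\beta$. It is stable, and if $r_\beta$ is its rank then $\Delta(\E_\beta)=(1-r_\beta^{-2})/2$.
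\item[(F2)] If $\beta\ge0$, then $H^i(\E_\beta)=0$ for $i>0$.
\item[(F3)] There is an increasing bijection $\varepsilon:\mathbb{Z}[\frac12]\to\Ex$ fixing the integers, with the following property. For $\beta=\varepsilon(p/2^q)$ with $p$ odd and $q\ge1$, put $\beta^\pm=\varepsilon((p\pm1)/2^q)$. Then $(\E_{\beta^-},\E_\beta,\E_{\beta^+})$ and $(\E_{\beta^+}(-3),\E_{\beta^-},\E_\beta)$ are exceptional collections, so all $\Ext$ groups from a later term to an earlier one vanish.
\item[(F4)] Let $x_\beta$ be the smaller root of $r_\beta^2\,x(3-x)=1$. The intervals $I_\beta=(\beta-x_\beta,\beta+x_\beta)$ are disjoint, have irrational endpoints and cover $\mathbb{Q}$. If $\beta=\varepsilon(d)$, then $\varepsilon(d-2^{-i})$ tends to $\beta-x_\beta$ as $i\to\infty$.
\end{enumerate}

Let $\delta_\beta$ be the table of $\E_\beta$. For $0\le\beta<1$ it is supported in $\{0,1,2\}$ by (F1) and (F2), so it is computed by (\ref{RR}). For example,
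\[
\delta_{1/2}=3[0]-[1],\quad\delta_{2/5}=6[0]-[2],\quad\delta_{3/5}=8[0]-3[1],\quad\delta_{5/13}=15[0]+[1]-3[2].
\]

\begin{definition}
For $\mu\in\mathbb{Q}$, let $\alpha$ denote the exceptional slope with $\mu\in I_\alpha$. We call $\mu$ a \emph{left slope} if $\mu\le\alpha$. For $0\le\mu<1$ we set
\[
\Ex(\mu):=\{\beta\in\Ex\cap(0,1)\mid\beta^-<\mu<\beta\}.
\]
\end{definition}

Duals and twists of exceptional bundles are exceptional. Hence $\mu$ or $-\mu$ is a left slope, and after twisting we may assume $0\le\mu<1$. If $\mu$ is a left slope, then every $\beta\in\Ex(\mu)$ satisfies $\beta^-<\alpha\le\beta$. The denominator of $\varepsilon^{-1}(\beta)$ is then at most that of $\varepsilon^{-1}(\alpha)$, so $\Ex(\mu)$ is finite.

\begin{theorem}\label{Main}
Let $H$ be the Hilbert function of a bundle on $\P^2$ of left slope $\mu\in[0,1)$, and put $B_t=\partial^2H(t)$. There is a semistable bundle with Hilbert function $H$ iff
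\begin{enumerate}
\item $H(-1)=0$,
\item $B_0+\dots+B_{s-1}\le(\mu+s)B_s$ for all $s\ge1$,
\item $\delta_\beta(0)H(0)+\delta_\beta(1)H(1)+\delta_\beta(2)H(2)\le0$ for all $\beta\in\Ex(\mu)$.
\end{enumerate}
In this case the general bundle with Hilbert function $H$ is semistable, and so is its restriction to a given smooth cubic.
\end{theorem}

Here the general bundle is the cokernel of a general map $\L(\a)\to\L(\b)$, where $(\a,\b)$ are the Betti numbers for $H$ without common entries. So the theorem also classifies the semistable Betti numbers without common entries. If $r$ and $c_1$ are coprime, the bundles obtained are stable.

\subsection{General maps on an elliptic curve}

Here we show that on an elliptic curve, semistability of a general cokernel can be tested on any multiple.

\bigskip

Let $C$ be an elliptic curve, and let $\A$ and $\B$ be bundles on $C$ with $\rank\A<\rank\B$. We assume that a general $\varphi\in\HH:=\Hom(\A,\B)$ is injective on every fiber.

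\begin{proposition}\label{Split}
Suppose that $\coker\varphi$ is not semistable for general $\varphi\in\HH$. Then a general $\varphi$ is a direct sum of maps $\varphi':\A'\to\B'$ and $\varphi'':\A''\to\B''$, where $\coker\varphi'$ is the maximal destabilizing subbundle of $\coker\varphi$.
\end{proposition}

\begin{proof}
Over a dense open set $U\subset\HH$, the maximal destabilizing subbundles form a subbundle of the tautological cokernel \cite[Theorem 2.3.2]{HL}. Their determinants define a morphism $U\to\op{Pic}C$. It is constant because $U$ is rational.

Fix $\varphi\in U$. Let $\pi:\B\to\E$ be its cokernel, let $\xi\in\Ext^1(\E,\A)$ be the extension class, and let $\F\subset\E$ be the maximal destabilizing subbundle. The group $\Ext^1(\E/\F,\F)$ is dual to $\Hom(\F,\E/\F)=0$. Hence there is an idempotent $e\in\End\E$ with image $\F$.

Let $\psi\in\HH$. Up to sign, the Kodaira--Spencer class of $\E$ in the direction $\psi$ is $\kappa=\pi\psi\xi\in\Ext^1(\E,\E)$. The subbundle $\F$ deforms with $\E$, and its Kodaira--Spencer class is the block $e\kappa e$. The trace of this block is the derivative of $\det\F$, which is zero. Therefore
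\[
\tr(\psi\circ\xi e\pi)=\tr(e\pi\psi\xi)=0\quad\text{in } H^1(\O_C),\qquad\text{for all }\psi\in\Hom(\A,\B).
\]
By Serre duality, the class $\xi e\pi\in\Ext^1(\B,\A)$ vanishes. This means that $e\pi:\B\to\E$ lifts to an endomorphism of $\B$, which necessarily preserves $\varphi(\A)$.

So $e$ lies in the image of the finite-dimensional algebra $\{g\in\End\B\mid g\varphi(\A)\subset\varphi(\A)\}$. Idempotents lift along surjections of finite-dimensional algebras, and an idempotent lift of $e$ gives the decomposition.
\end{proof}

\begin{corollary}\label{Saturation}
If for some $m\ge1$ a general map $\A^m\to\B^m$ has semistable cokernel, then so does a general map $\A\to\B$.
\end{corollary}

\begin{proof}
Suppose the general cokernel for $(\A,\B)$ is not semistable. By the Krull--Schmidt theorem, $\A$ and $\B$ have finitely many direct sum decompositions up to automorphisms. So for one pair of decompositions as in Proposition \ref{Split}, the morphism
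\[
\Aut\B\times\Aut\A\times\Hom(\A',\B')\times\Hom(\A'',\B'')\to\HH,\qquad (g,h,\varphi',\varphi'')\mapsto g(\varphi'\oplus\varphi'')h
\]
is dominant. By generic smoothness there is $\varphi=\varphi'\oplus\varphi''$ with
\[
(\End\B)\varphi+\varphi(\End\A)+\Hom(\A',\B')+\Hom(\A'',\B'')=\HH .
\]
Tensoring with the space of $m\times m$ matrices gives the same equality for $\varphi^{\oplus m}$. Thus the corresponding morphism for $(\A^m,\B^m)$ is dominant too. The general cokernel for $(\A^m,\B^m)$ then has a summand with the slope of $\coker\varphi'$, and is not semistable.
\end{proof}

\begin{corollary}\label{Kronecker}
Let $\X$ and $\Y$ be stable bundles on $C$ with $\mu(\Y)-\mu(\X)>1$, and put $h=\dim\Hom(\X,\Y)$. Let $a,b$ be positive integers with $a\rank\X<b\rank\Y$, such that $\tau=b/a$ satisfies $\tau+\tau^{-1}<h$. Then a general map $\X^a\to\Y^b$ is injective on every fiber and has semistable cokernel.
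\end{corollary}

\begin{proof}
The bundle $\X^*\otimes\Y$ is semistable of slope greater than $1$, so it is globally generated. A general map therefore drops rank in codimension at least two, that is, nowhere.

Since $\X$ and $\Y$ are simple, a decomposition of the map is a decomposition of the corresponding representation of the Kronecker quiver with $h$ arrows. As $a^2+b^2<hab$, the general representation of dimension $(a,b)$ is indecomposable \cite{Kac}. Now apply Proposition \ref{Split}.
\end{proof}

\subsection{The classification}

We now prove Theorem \ref{Main}. The plan is to write every table satisfying its conditions as a positive combination of tables covered by Corollary \ref{Kronecker}.

\bigskip

Fix a smooth cubic $C\subset\P^2$ and a left slope $\mu\in[0,1)$. If $\E$ is exceptional, then $H^1(\E^*\otimes\E(-3))=0$ by Serre duality, so $\E|_C$ is simple. A simple bundle on an elliptic curve is stable, as follows from \cite{Atiyah}. Thus all $\E_\beta|_C$ are stable.

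\begin{definition}
A table is \emph{realizable} if it is zero, or if a positive multiple of it is $\sum[b_i]-\sum[a_j]$ for an exact sequence
\[
0\to\L(\a)|_C\to\L(\b)|_C\to\E\to0
\]
in which $\E$ is a semistable bundle on $C$ of slope $3\mu$. The sequence need not be minimal.
\end{definition}

Taking direct sums shows that nonnegative rational combinations of realizable tables are realizable. We introduce three kinds of tables with $\theta=0$. For $\mu+s>0$ and for $v\in K(\P^2)_{\mathbb{Q}}$, put
\[
\sigma_s:=\frac{[s]}{\mu+s}-\frac{[s+1]}{\mu+s+1},\qquad\lambda(v):=v-\frac{\theta(v)}{\mu+3}\,[3].
\]
For $\beta\in\Ex(\mu)$, put
\[
w_\beta:=\tau_\beta[\E_{\beta^-}]-[\E_{\beta^+}(-3)]\in K(\P^2)_{\mathbb{Q}},\qquad\tau_\beta:=\frac{\theta(\E_{\beta^+}(-3))}{\theta(\E_{\beta^-})}>0 .
\]
Since $\mu-\beta^++3>\mu-\beta^->0$, the class $w_\beta$ has positive rank, and its slope is $\mu$. By (F3) we have $\chi(\E_\beta,w_\beta)=0$.

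\begin{lemma}\label{Rays}
The following tables are realizable:
\begin{enumerate}
\item $\sigma_s$ for $s\ge1$, and also $\sigma_0$ if $\alpha=1$;
\item $\lambda(\delta_\gamma)$ for every $\gamma\in\Ex$ with $0\le\gamma\le\mu$;
\item $w_\alpha$, if $\mu<\alpha<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Corollary \ref{Kronecker} to $\O_C(-s-1)$ and $\O_C(-s)$, with $h=3$ and $\tau=(\mu+s+1)/(\mu+s)$. The condition $\tau+\tau^{-1}<3$ says that $\mu+s>(\sqrt5-1)/2=1-x_0$. It holds in the stated cases.

(2) If $\gamma=\mu$, restrict the resolution of $\E_\gamma$ to $C$. Otherwise put $\epsilon=\mu-\gamma\in(0,1)$ and $r=r_\gamma$. Since $\mu$ is a left slope, $\alpha$ is neither $\gamma$ nor $0$. Hence $\epsilon>x_\gamma$ and $\mu>x_0>1/3$, which give
\[
r^2\epsilon(3-\epsilon)>1\qquad\text{and}\qquad\mu(\mu+3)>1 .
\]
We apply Corollary \ref{Kronecker} to $\O_C(-3)$ and $\E_\gamma|_C$, with $h=3r(\gamma+3)$ and $\tau=(\mu+3)/(r\epsilon)$. Clearly $r\tau>1$. The two inequalities above yield
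\[
\tau<r(\mu+3)(3-\epsilon)=h-r\epsilon\mu\qquad\text{and}\qquad\tau^{-1}=\frac{r\epsilon}{\mu+3}<r\epsilon\mu .
\]
So $\tau+\tau^{-1}<h$, and a general map $\O_C(-3)^a\to\E_\gamma^b|_C$ with $b/a=\tau$ has a semistable bundle as its cokernel. This map extends to $\P^2$ because $H^1(\E_\gamma)=0$. It then lifts to the first term of the resolution of $\E_\gamma^b$. The resulting presentation has table $b\delta_\gamma-a[3]=b\lambda(\delta_\gamma)$.

(3) Put $\X=\E_{\alpha^+}(-3)$ and $\Y=\E_{\alpha^-}$. All groups $\Ext^i(\X,\Y(-3))$ vanish by (F3). So restriction $\Hom(\X,\Y)\to\Hom(\X|_C,\Y|_C)$ is bijective, and the target has dimension $h=\chi(\X,\Y)$. From $\chi(\E_\alpha,w_\alpha)=0$ and (\ref{RR}) we get
\[
\Delta(w_\alpha)=P(\mu-\alpha)-\Delta(\E_\alpha)>P(-x_\alpha)-\Delta(\E_\alpha)=\tfrac12 .
\]
Therefore $\tau_\alpha^2-h\tau_\alpha+1=\chi(w_\alpha,w_\alpha)<0$. By Corollary \ref{Kronecker} there is an exact sequence
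\[
0\to\X^a\to\Y^b\to\E\to0
\]
on $\P^2$ with $b/a=\tau_\alpha$, such that $\E$ is locally free near $C$ and $\E|_C$ is semistable.

The sequence shows that $H^0(\E(t))=0$ for $t\ll0$. So $H^0_*(\E)$ is finitely generated of depth at least two, and has a free resolution of length at most one. Since $H^0(\E(t)|_C)=0$ for $t<0$, we even have $H^0(\E(t))=0$ for all $t<0$. For $t\ge0$ the higher cohomology of $\E(t)$ vanishes, by (F2) and because $H^2(\X(t))$ is dual to $H^0(\E_{\alpha^+}^*(-t))=0$. Hence the table of the resolution is supported in $\{0,1,2\}$, and equals $aw_\alpha$. The resolution stays exact on $C$.
\end{proof}

\begin{lemma}\label{Decompose}
Suppose $\Ex(\mu)$ is nonempty. Let $v\in K(\P^2)_{\mathbb{Q}}$ satisfy $v(0)\ge0$, $\theta(v)\ge0$, and $\chi(\E_\beta,v)\le0$ for all $\beta\in\Ex(\mu)$. Then $v$ is a nonnegative rational combination of $\sigma_1$, of $[2]$, of the $\delta_\gamma$ with $0\le\gamma\le\mu$, and, if $\mu<\alpha$, of $w_\alpha$.
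\end{lemma}

\begin{proof}
The class $\sigma_1$ has positive rank and slope $\mu$. Since $\chi(\O,\sigma_1)=0$, its discriminant is $P(\mu)\ge1$. By (\ref{RR}), $\chi(\E_\beta,\sigma_1)<0$ for all $\beta\in\Ex(\mu)$. Subtracting a multiple of $\sigma_1$ changes neither $v(0)$ nor $\theta(v)$. We subtract the largest multiple that preserves the hypotheses, and may thus assume $\chi(\E_\beta,v)=0$ for some $\beta\in\Ex(\mu)$. By (F3),
\[
v=c\,[\E_{\beta^-}]-d\,[\E_{\beta^+}(-3)],\qquad\text{where } d=-\chi(\E_{\beta^+},v).
\]

Suppose first that $d<0$. If $\beta^+<1$, then $(\beta^+)^-\le\beta^-<\mu$, so $\beta^+\in\Ex(\mu)$ and $d\ge0$. Hence $\beta^+=1$, and $v=c\,\delta_{\beta^-}+|d|\,[2]$. Moreover $\delta_{\beta^-}(2)=\chi(\O(1),\E_{\beta^-})=0$, so $\delta_{\beta^-}(0)=\rank\E_{\beta^-}+c_1(\E_{\beta^-})>0$. Now $v(0)\ge0$ gives $c\ge0$, as required.

Suppose next that $d\ge0$. Then
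\[
v=c'\delta_{\beta^-}+d\,w_\beta,\qquad\text{where } c'=\theta(v)/\theta(\E_{\beta^-})\ge0 .
\]
If $\beta=\alpha$ or $v=0$ we are done. Otherwise $v$ has positive rank and slope in $[\beta^-,\mu]$, and $\mu<\beta-x_\beta$. Let $\gamma_0=\beta^-$, and let $\gamma_{i+1}$ be the exceptional slope with $\gamma_{i+1}^-=\gamma_i$ and $\gamma_{i+1}^+=\beta$. These slopes increase to $\beta-x_\beta$ by (F4), so $\gamma_i\le\mu<\gamma_{i+1}$ for some $i$.

All the $\delta_{\gamma_j}$ lie in the plane $\chi(\E_\beta,-)=0$, on which rank and $c_1$ are coordinates. If the slope of $v$ is at most $\gamma_i$, then $v$ is a nonnegative combination of $\delta_{\gamma_0}$ and $\delta_{\gamma_i}$. If not, then $\gamma_i<\mu$, so $\gamma_{i+1}\in\Ex(\mu)$. In that case $v=y\,\delta_{\gamma_i}+z\,\delta_{\gamma_{i+1}}$ with $z>0$. But then $\chi(\E_{\gamma_{i+1}},v)=z>0$, contrary to the hypothesis.
\end{proof}

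\begin{proof}[Proof of Theorem \ref{Main}]
Condition (1) is necessary because $\mu<1$, so we assume it. Let $\delta=\partial^3H$, and let $v$ be the part of $\delta$ in degrees $0,1,2$. Put
\[
y_s:=\sum_{t\le s}(\mu+t)\delta(t)=(\mu+s)B_s-(B_0+\dots+B_{s-1}).
\]
Then $y_0\ge0$ and $y_s=0$ for $s\gg0$, and condition (2) says that all $y_s\ge0$. For $t=0,1,2$ we have $H(t)=\chi(\O(-t),v)$. So the left side of (3) is $\chi(\E_\beta,v)$.

($\Longrightarrow$): Let $\E$ be semistable with Hilbert function $H$. Keep only the summands $\O(-t)$ with $t>s$ in its resolution. This gives a quotient complex $\varphi_s$. The cokernel of $\varphi_s$ is a quotient of $\E$, so it has $\theta\le0$. The kernel is a subsheaf of $\L(\a)$, so it has $\theta\ge0$. Hence
\[
-y_s=\theta(\coker\varphi_s)-\theta(\ker\varphi_s)\le0,
\]
which is (2). Applying $\Hom(-,\E)$ to the resolution of $\E_\beta$ shows that the left side of (3) is at most $\dim\Hom(\E_\beta,\E)$. This is zero for $\beta>\mu$.

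($\Longleftarrow$): We first show that $\delta$ is realizable. We have
\[
\delta=\lambda(v)+\sum_{s\ge3}y_s\sigma_s .
\]
If $\Ex(\mu)$ is nonempty, then Lemma \ref{Decompose} applies to $v$, since $v(0)=H(0)$ and $\theta(v)=y_2$. The linear map $\lambda$ fixes $\sigma_1$ and $w_\alpha$, and sends $[2]$ to $(\mu+2)\sigma_2$. So $\delta$ is realizable by Lemma \ref{Rays}.

Suppose $\Ex(\mu)$ is empty. If $\mu=0$, then $\delta=H(0)[0]+\sum_{s\ge1}y_s\sigma_s$ is realizable. If $\mu>0$, then $\delta=\sum_{s\ge0}y_s\sigma_s$, and we need only realize $\sigma_0$. Lemma \ref{Rays} does this when $\alpha=1$. When $\alpha<1$, the fact that neither $\alpha$ nor $\alpha^+$ lies in $\Ex(\mu)$ forces $\mu=\alpha$ and $\alpha^+=1$. Then $\delta_\alpha(2)=\chi(\O(1),\E_\alpha)=0$, so $\sigma_0$ is a positive multiple of the realizable table $\delta_\alpha$.

Now let $(\a,\b)$ be the Betti numbers for $H$ without common entries, and put $\A=\L(\a)|_C$ and $\B=\L(\b)|_C$. Since $\delta$ is realizable, there are $m\ge1$ and a sum of line bundles $\L$ on $C$ such that some injective map $\A^m\oplus\L\to\B^m\oplus\L$ has a semistable bundle as its cokernel. The same holds for a general map. Its component $\L\to\L$ is invertible, and cancelling it gives a map $\A^m\to\B^m$ with the same cokernel.

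The restriction $\Hom(\L(\a),\L(\b))\to\Hom(\A,\B)$ is surjective, and a general map $\L(\a)\to\L(\b)$ has a bundle $\E$ as its cokernel. By Corollary \ref{Saturation}, the restriction $\E|_C$ is semistable. A saturated subsheaf $\F\subset\E$ restricts to a subsheaf of $\E|_C$ of slope $3\mu(\F)$. Thus $\E$ is semistable.
\end{proof}

\begin{example}
Let $r=7$ and $c_1=3$. Then $\alpha=1/2$ and $\Ex(\mu)=\{1/2\}$, and condition (3) reads $B_0\le B_1$. The sequences
\[
(B_0,B_1,\dots)=(7,9,7,8,7,7,\dots)\qquad\text{and}\qquad(8,7,8,8,7,7,\dots)
\]
belong to bundles with the same Chern classes, and both satisfy (1) and (2). The general bundle with the first sequence is stable. No bundle with the second is semistable.
\end{example}

\begin{example}\label{Right}
The hypothesis on the slope cannot be dropped. Let $d\ge3$ and $N>\binom{d+2}{2}$, and consider the table $N[0]-[d]$. Its slope $d/(N-1)$ lies in the right half of $I_0$. It satisfies (1) and (2), and it satisfies (3) for every $\beta\in\Ex\cap(0,1)$. However, every bundle $\E$ with this table has $\dim\Hom(\E,\O)\ge N-\binom{d+2}{2}>0$, so it is not semistable.
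\end{example}

\section{The cone of semistable Betti numbers}\label{Cone}

We return to $\P^n$ with $n\ge2$, and allow any slope $\mu=p/q$ with $q>0$. Fix a finite set $T$ of integers $t\ge-\mu$. We consider nonempty pairs $(\a,\b)$ with entries in $T$ such that
\begin{equation}
a_j>-\mu\ \text{ for all } j,\qquad\sum_j(\mu+a_j)=\sum_i(\mu+b_i). \tag{B}\label{Balanced}
\end{equation}
The Betti numbers of a semistable bundle of slope $\mu$ have this form for a suitable $T$. We write $m(\a,\b)$ for the pair in which every entry is repeated $m$ times.

\subsection{Homogeneous systems}

In this subsection we show that, for large multiples, all obstructions to semistability come from homogeneous bundles.

\bigskip

Let $\mathcal{F}$ be the class of torsion-free sheaves with $\mu_{\max}\le\mu$. Let $\mathcal{T}$ be the class of sheaves all of whose nonzero torsion-free quotients have slope greater than $\mu$.

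\begin{definition}
An \emph{envelope} of $\O(-t)$ is a map $\O(-t)\to\W$ with cokernel in $\mathcal{T}$, where $\W$ is zero or reflexive with $\mu_{\max}(\W)<\mu$.

A \emph{system} consists of two envelopes $\V_t$ and $\W_t$ of $\O(-t)$ for each $t\in T$, such that for $s>t$ every map $\O(-s)\to\O(-t)$ extends to a map $\V_s\to\W_t$. It is \emph{homogeneous} if each of its envelopes is isomorphic, as an envelope, to its pullback by every element of $GL_{n+1}$.
\end{definition}

A nonzero envelope in a homogeneous system is an inclusion of homogeneous bundles $\O(-t)\subset\W$ with $\mu_{\max}(\W)<\mu<\mu_{\min}(\W/\O(-t))$. The quotient is allowed to be zero.

\begin{theorem}\label{Homogeneous}
For a pair $(\a,\b)$ satisfying (\ref{Balanced}), the following are equivalent.
\begin{enumerate}
\item For some $m\ge1$, there is a semistable bundle satisfying (\ref{Coh}) with Betti numbers $m(\a,\b)$.
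\item There is such a bundle for every $m\ge\max\big(n,\ \sum_j(p+qa_j)\big)$.
\item $\sum_i\theta(\W_{b_i})\le\sum_j\theta(\V_{a_j})$ for every homogeneous system.
\end{enumerate}
\end{theorem}

\begin{example}
Fix $s\ge-\mu$, and let $\V_t=\W_t$ be zero for $t\le s$ and $\O(-t)$ for $t>s$. On $\P^2$ these systems give condition (2) of Theorem \ref{Main}.

Now let $0<\mu<1$ and $N_t=\binom{n+t}{n}$. The cokernel of the canonical map $\O(-t)\to\O^{N_t}$ is semistable \cite{Flenner}. So we may take $\V_t=\W_t$ to be $\O^{N_t}$ when $\mu N_t<\mu+t$, and $\O(-t)$ otherwise. This system excludes the tables of Example \ref{Right}.
\end{example}

For the proof we tilt at the torsion pair $(\mathcal{T},\mathcal{F})$. By \cite{HRS}, the complexes with $\mathcal{H}^0\in\mathcal{F}$, $\mathcal{H}^1\in\mathcal{T}$ and no other cohomology form an abelian category $\mathcal{C}$. The function $\theta$ is additive and nonnegative on $\mathcal{C}$, with values in $\frac1q\mathbb{Z}$. We write $\Ker$, $\Img$ and $\Cok$ for kernels, images and cokernels in $\mathcal{C}$.

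Let $u:\X\to\Y$ be a map of sheaves in $\mathcal{F}$. The cohomology sheaves of $\Ker u$ are $\ker u$ and the $\mathcal{T}$-part of $\coker u$. The image $\Img u$ is the preimage in $\Y$ of this $\mathcal{T}$-part, and $\Cok u=\Y/\Img u$. In particular, envelopes are epimorphisms in $\mathcal{C}$, and $\theta(\Cok u)$ is the largest value of $\theta$ on a quotient sheaf of $\coker u$.

Put $\A=\L(\a)$ and $\B=\L(\b)$. Let $\HH_m$ be the vector space of minimal maps $\A^m\to\B^m$, and define
\[
f(m):=\min_{\varphi\in\HH_m}\theta(\Cok\varphi),\qquad f_\infty:=\inf_m\frac{f(m)}{m}.
\]

\begin{lemma}\label{Divisible}
A general $\varphi\in\HH_m$ attains $f(m)$, and $f(m)/m\in\frac1q\mathbb{Z}$. In particular the infimum $f_\infty$ is attained.
\end{lemma}

\begin{proof}
By generic flatness and the relative Harder--Narasimhan filtration, the subsheaves $\K_\varphi=\Img\varphi$ define a morphism from a dense open subset of $\HH_m$ to a Quot scheme of $\B^m$. This scheme is proper, so every $\coker\varphi$ has a quotient with the Hilbert polynomial of the general $\Cok\varphi$. This proves the first claim.

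For $t\gg0$, the rule $\varphi\mapsto H^0(\K_\varphi(t))$ is a rational map from $\HH_m$ to the Grassmannian of $N$-dimensional subspaces of $H^0(\B(t))\otimes k^m$, where $N=\chi(\K_\varphi(t))$. It is equivariant for $GL_m$, acting on $\HH_m$ by conjugation. Write its Pl\"ucker coordinates as a vector $\Pi$ of polynomials without a common factor. Such a vector is unique up to a scalar, and the characters of $GL_m$ are the powers of the determinant. Hence
\[
\Pi(g\varphi g^{-1})=(\det g)^c\cdot g\,\Pi(\varphi)
\]
for some integer $c$. Taking $g$ scalar gives $N=-cm$. So $m$ divides $\chi(\K_\varphi(t))$ for all $t\gg0$. Taking differences, we see that $m$ divides the rank and the first Chern class of $\K_\varphi$.
\end{proof}

\begin{lemma}\label{Bound}
We have $f(m)=mf_\infty$ for all $m\ge\max(1,q\,\theta(\A))$.
\end{lemma}

\begin{proof}
We follow the idea of \cite{DM}. Put $\rho(m)=m\theta(\B)-f(m)$, which is the maximum of $\theta(\Img\varphi)$ on $\HH_m$. Put $\rho_\infty=\theta(\B)-f_\infty\le\theta(\A)$.

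For $\varphi\in\HH_{m+1}$, add the $m+1$ copies of $\A$ one at a time, and record the increments of $\theta$ of the image. Deleting the copy with the smallest increment loses at most that increment, so at most a fraction $1/(m+1)$ of $\theta(\Img\varphi)$. The dual argument deletes a copy of $\B$. Thus
\[
\rho(m)\ge\Big(\frac{m}{m+1}\Big)^2\rho(m+1).
\]
If $\rho(m+1)=(m+1)\rho_\infty$ and $m\ge q\,\theta(\A)$, this gives $\rho(m)/m>\rho_\infty-1/q$. By Lemma \ref{Divisible} we then have $\rho(m)=m\rho_\infty$. Taking direct sums shows that this equality holds for arbitrarily large $m$, so descending induction finishes the proof.
\end{proof}

\begin{lemma}\label{Rigid}
Let $u:\W\to\W'$ be a map between envelopes of $\O(-t)$, compatible with the maps from $\O(-t)$. Then $\theta(\W)\ge\theta(\W')$, and equality implies that $u$ is an isomorphism.
\end{lemma}

\begin{proof}
We have $\theta(\W)-\theta(\W')=\theta(\ker u)-\theta(\coker u)$. The first term is positive unless $\ker u=0$. The sheaf $\coker u$ lies in $\mathcal{T}$, so $\theta(\coker u)\le0$, with equality only if its support has codimension at least two. A map of reflexive sheaves that is an isomorphism in codimension one is an isomorphism.
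\end{proof}

Given a system, write $\V(\a)=\bigoplus\V_{a_j}$ and $\W(\b)=\bigoplus\W_{b_i}$.

\begin{proposition}\label{Formula}
Every system satisfies $\theta(\W(\b))-\theta(\V(\a))\le f_\infty$, and equality holds for some homogeneous system.
\end{proposition}

\begin{proof}
Every $\varphi\in\HH_m$ extends to a map $\tilde\varphi:\V(\a)^m\to\W(\b)^m$, and $\Cok\varphi$ surjects onto $\Cok\tilde\varphi$ in $\mathcal{C}$. This gives the inequality.

Call $\varphi\in\HH_m$ \emph{optimal} if $\theta(\Cok\varphi)=mf_\infty$. Optimal maps exist, and they are preserved by direct sums and by pullback under $GL_{n+1}$. Let $\G_\varphi$ be the reflexive hull of the quotient of $\Cok\varphi$ by its largest subsheaf with $\theta=0$. This construction is functorial. All Harder--Narasimhan slopes of $\G_\varphi$ are less than $\mu$, and $\Cok\varphi\to\G_\varphi$ is an epimorphism in $\mathcal{C}$ whose kernel has $\theta=0$. Let $\pi:\B^m\to\G_\varphi$ be the natural map.

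For $t\in T$, put $U_t=\Hom(\O(-t),\B^m)$, and let $U_t^0$ be its subspace of minimal maps. Composing with $\pi$ defines the maps in
\[
\V_t(\varphi):=\Img\big(\O(-t)\to\G_\varphi\otimes(U_t^0)^*\big),\qquad\W_t(\varphi):=\Img\big(\O(-t)\to\G_\varphi\otimes U_t^*\big).
\]
These images are saturated in reflexive sheaves, so they are envelopes. They form a system because forms of degree $s-t>0$ multiply $U_t$ into $U_s^0$.

Choose an optimal $\varphi$, of any size $m$, that maximizes $\sum_t\big(\theta(\V_t(\varphi))+\theta(\W_t(\varphi))\big)$. This is possible because each term lies in $\frac1q\mathbb{Z}\cap[0,\mu+t]$. Write $\V_t,\W_t$ for its system. If $\varphi'$ is optimal, then $\W_t(\varphi\oplus\varphi')$ is the image in $\mathcal{C}$ of $\O(-t)\to\W_t\oplus\W_t(\varphi')$, and likewise for $\V_t$. By maximality and Lemma \ref{Rigid}, the projections to $\W_t$ and $\V_t$ are isomorphisms. This has two consequences.

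First, the map $\varphi'=g^*\varphi$ is also a maximizer for $g\in GL_{n+1}$. So $\W_t\cong\W_t(\varphi\oplus g^*\varphi)\cong g^*\W_t$, and the same holds for $\V_t$. The system is therefore homogeneous. Second, for every optimal $\varphi'\in\HH_{m'}$, every composite $\O(-t)\to\B^{m'}\to\G_{\varphi'}$ extends to $\W_t$.

We claim that $\theta(\Ker\tilde\varphi)=0$. Let $\psi\in\HH_m$, and let $\tilde\psi:\V(\a)^m\to\G_\varphi$ be the extension of $\pi\psi$. Consider
\[
\varphi'=\begin{pmatrix}\varphi&\psi\\0&\varphi\end{pmatrix}\in\HH_{2m}.
\]
There is an exact sequence $\Cok\varphi\to\Cok\varphi'\to\Cok\varphi\to0$ in $\mathcal{C}$. Since $\theta(\Cok\varphi')\ge2mf_\infty$, the map $\varphi'$ is optimal, and the kernel of the first arrow has $\theta=0$. Hence the induced map $\iota:\G_\varphi\to\G_{\varphi'}$ has $\theta(\Ker\iota)=0$.

The natural map $\B^m\oplus\B^m\to\G_{\varphi'}$ has the form $(\iota\pi,\pi_2)$, with $\iota\pi\psi+\pi_2\varphi=0$. By the second consequence above, $\pi_2$ extends to a map $\tilde\pi_2$ on $\W(\b)^m$. As $\A^m\to\V(\a)^m$ is an epimorphism, we get $\iota\tilde\psi=-\tilde\pi_2\tilde\varphi$. Thus $\tilde\psi$ sends $\Ker\tilde\varphi$ into $\Ker\iota$. By the definition of the $\V_t$, the maps $\tilde\psi$ for $\psi$ in a basis of $\HH_m$ are the components of a monomorphism. So $\Ker\tilde\varphi$ embeds in a finite sum of objects with $\theta=0$, which proves the claim.

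Finally, $\pi$ extends to an epimorphism $\W(\b)^m\to\G_\varphi$ that kills $\Img\tilde\varphi$. Therefore
\[
m\big(\theta(\W(\b))-\theta(\V(\a))\big)=\theta(\Cok\tilde\varphi)\ge\theta(\G_\varphi)=mf_\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Homogeneous}]
By Proposition \ref{Formula}, condition (3) says that $f_\infty=0$. So (1) implies (3), and clearly (2) implies (1).

Assume $f_\infty=0$, let $m$ be as in (2), and let $\varphi\in\HH_m$ be general. Lemmas \ref{Divisible} and \ref{Bound} give $\theta(\Cok\varphi)=0$, and then (\ref{Balanced}) gives $\theta(\Ker\varphi)=0$. Since all $a_j>-\mu$, it follows that $\varphi$ is injective. It also follows that the $\mathcal{T}$-part of $\coker\varphi$ is supported in codimension at least two. In particular $\varphi$ does not drop rank along a hypersurface.

Let $t$ be an entry of $\a$. By minimality, $\varphi$ maps the summands with $a_j\le t$ into the summands with $b_i<t$. This block is injective. It is not square, for otherwise its determinant would be a nonconstant form along which $\varphi$ drops rank. Hence $\#\{i\mid b_i<t\}>\#\{j\mid a_j\le t\}$. Since $m\ge n$, the pair $m(\a,\b)$ satisfies (\ref{Adm}). So $\coker\varphi$ is a bundle of slope $\mu$ with these Betti numbers. Its $\mathcal{T}$-part is zero, which means that it is semistable.
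\end{proof}

\subsection{Finiteness}

We deduce that finitely many inequalities suffice, and give a class of Betti numbers on the plane for which no multiple is needed at any slope.

\begin{corollary}\label{Semigroup}
Fix $n$, $\mu$ and $d$. The Betti numbers of the semistable bundles on $\P^n$ satisfying (\ref{Coh}), with slope $\mu$ and regularity at most $d$, span a rational polyhedral cone. They form a finitely generated semigroup under direct sum.
\end{corollary}

\begin{proof}
Take $T=\mathbb{Z}\cap[-\mu,d+1]$, and regard a pair with all $b_i\le d$ as a vector of multiplicities. The numbers $\theta(\V_t)$ and $\theta(\W_t)$ lie in $\frac1q\mathbb{Z}\cap[0,\mu+t]$. So (\ref{Balanced}) and condition (3) of Theorem \ref{Homogeneous} define a rational polyhedral cone. This cone contains our semigroup $S$, and each of its nonzero lattice points has a multiple in $S$.

Choose finitely many elements of $S$ that span the cone, and let $S_0$ be the monoid they generate. The monoid algebra of the lattice points of the cone is a finite module over the noetherian ring $k[S_0]$. Its submodule $k[S\cup\{0\}]$ is then finite as well, so $S$ is finitely generated.
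\end{proof}

\begin{proposition}\label{ThreeDegrees}
Let $(\a,\b)$ be the Betti numbers of a bundle on $\P^2$ of any slope $\mu\in[0,1)$. Suppose that $\a$ and $\b$ have no common entries and that $0\le b_i\le2$ for all $i$. Then the general bundle with these Betti numbers is semistable iff condition (3) of Theorem \ref{Homogeneous} holds.
\end{proposition}

\begin{proof}
Suppose that $\E=\coker\varphi$ is not semistable for general $\varphi$. By Theorem \ref{Homogeneous}, it suffices to prove the same for every multiple. Put $\K=\Img\varphi$, $\F=\K/\A$ and $\G=\B/\K$, so that $\mu(\F)>\mu\ge\mu_{\max}(\G)$. Consider the modules
\[
K=H^0_*(\K),\qquad F=K/L(\a)=H^0_*(\F),\qquad Q=L(\b)/K.
\]
The first two have projective dimension at most one. All $\Hom$ and $\Ext$ groups below are taken over $R$ in degree zero.

Over a dense open subset of $\HH_1$, the submodules $K\subset L(\b)$ form a family with flat quotient, and each contains the image of the corresponding map. Differentiating this containment shows that $\Hom(K,Q)\to\Hom(L(\a),Q)$ is surjective. Hence $\Ext^1(F,Q)$ embeds in $\Ext^1(K,Q)$, which is a quotient of $\Ext^1(K,L(\b))$. By local duality the last space is dual to $\bigoplus_iH^1(\K(b_i-3))$. This is a quotient of $\bigoplus_iH^0(\G(b_i-3))=0$. So $\Ext^1(F,Q)=0$, and therefore $\Ext^1(F^m,Q^m)=0$ for every $m$.

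Choose a free resolution $0\to L_1\xrightarrow{\eta}L_0\to F^m\to0$. Lift the inclusion of $F^m$ in $H^0_*(\E)^m$ to maps $u_0:L_0\to L(\b)^m$ and $u_1:L_1\to L(\a)^m$. Then $u_0\eta=\Phi u_1$ for $\Phi=\varphi^{\oplus m}$. The differential of $u_0\eta-\Phi u_1$ with respect to $(\eta,u_0,u_1)$ has cokernel $\Ext^1(F^m,Q^m)=0$. So the scheme of solutions is smooth over $\HH_m$ at this point, and a general $\Phi\in\HH_m$ has a solution in any given neighborhood of it. In a small enough neighborhood, $\eta$ is injective with torsion-free sheaf cokernel, and this cokernel injects into $\coker\Phi$. It has slope $\mu(\F)>\mu$, so $\coker\Phi$ is not semistable.
\end{proof}

\end{document}
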